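# Global well-posedness of the periodic Schrödinger–KdV system in $H^{1/4}\times H^{-1/2}$

Claude

*Autonomous unpublished manuscript*

## 1. Results

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we consider
$$iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\qquad v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x,\tag{1}$$
where $u$ is complex, $v$ is real and $\alpha,\beta,\gamma\in\mathbb R$.

**Previous results.** Arbieto, Corcho and Matheus [1] proved local well-posedness in $H^k\times H^s$ for
$$s\ge0,\qquad k-\tfrac32\le s\le\min(4k-1,\,k+\tfrac12).$$
Their lowest regularity is $H^{1/4}\times L^2$, and they showed that their bilinear estimate for $uv$ fails for every $s<0$. For $\alpha\gamma>0$ they obtained global solutions in $H^1\times H^1$. Matheus [11] lowered this to $H^s\times H^s$ with $s>11/13$ ($\beta\ne0$) or $s>8/9$ ($\beta=0$), again for $\alpha\gamma>0$. To my knowledge these are the best results on $\mathbb T$. For the different theory on the line see [7]. There, global existence for $\alpha\gamma<0$ is recorded as open in [4].

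Let
$$\mathcal A=\{(k,s):\ k\ge\tfrac14,\ \ s\ge-\tfrac12,\ \ k-\tfrac32\le s\le\min(4k-1,\,k+\tfrac12)\}.$$

**Theorem 1.** *Let $\alpha,\beta,\gamma\in\mathbb R$ be arbitrary, $(k,s)\in\mathcal A$ and $T>0$.*

*(a) Smooth data have unique global smooth solutions. The solution map extends to a continuous map $H^k\times H^s\to C([-T,T];H^k\times H^s)$, bounded on bounded sets. The extension gives the unique solution of (1) in the class $\mathcal S$ of Section 5.*

*(b) The quantity $\Theta(t)=2+\|u(t)\|_{H^{1/4}}+\|v(t)\|_{H^{-1/2}}$ satisfies $\log\Theta(t)\le Ce^{C|t|}\log\Theta(0)$. Here $C$ depends only on $\alpha,\beta,\gamma$ and bounds for $\|u_0\|_{L^2}$ and $|\int v_0|$.*

*(c) On bounded subsets of $H^{1/4}\times H^{-1/2}$ with $\int v_0$ fixed, the solution map is Lipschitz from $L^2\times H^{-1/2}$ to $C([-T,T];L^2\times H^{-1/2})$.*

Thus the regularity of $v$ is lowered by half a derivative, to the value expected in [1]. Moreover, solutions are global in the whole region, which contains that of [1], and no sign condition is needed.

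**Theorem 2.** *Let $\alpha\gamma>0$ and $k\ge0$, and consider smooth data with $\int v_0=0$.*

*(i) If $s>\max(4k-1,2k-\frac12)$, there are data tending to $0$ in $H^k\times H^s$ and times $t_j\to0$ such that $\|v_j(t_j)\|_{H^s}\to\infty$.*

*(ii) If $s<0$ or $k<\frac14$, the solution map is not uniformly continuous on any ball about $0$ in $H^k\times H^s$, for any $T>0$.*

*(iii) If $k<\frac14$, the Lipschitz estimate of Theorem 1(c) fails on every such ball.*

By (i), the condition $s\le4k-1$ is necessary when $s\ge0$. By (ii), the new range $s<0$ cannot be reached by a contraction argument. By (iii), Theorem 1 as stated fails for every $0\le k<\frac14$. For $\alpha\gamma>0$, part (ii) also answers Question 6.1 of [1], with ill-posedness understood as in Remark 1.2 there.

I do not claim that the other edges of $\mathcal A$ are optimal. Mere continuity of the flow for $k<\frac14$, $s\le2k-\frac12$ is not decided here.

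**Method.** The nearly resonant part of $u\mapsto vu$ is unbounded when $s<0$, but it is symmetric, so we treat it by an energy estimate. This combination of energy estimates and restriction norms is in the spirit of [8]. The KdV term is handled by the methods of [2, 5], on the scaling time scale.

We globalize by estimating doubling times, following Colliander, Holmer and Tzirakis [6]. The norm of $v$ is measured by a dyadic sum of KdV invariants, as in Killip, Vişan and Zhang [9]. We obtain these invariants from the Miura map (compare [3]). Slowly growing weights are used for continuity, as in [10].

## 2. Setting

The measure on $\mathbb T$ is normalized, and $f_n$ denotes a Fourier coefficient. The letters $M,N$ denote dyadic numbers $\ge1$. The $P_N$ are smooth Littlewood–Paley projections, and $|n|\sim N$ means that $n$ lies in the support of the symbol of $P_N$. Put $\langle n\rangle_\lambda=(\lambda^2+n^2)^{1/2}$ and $\|f\|_{H^s_\lambda}=\|\langle n\rangle_\lambda^sf_n\|_{\ell^2}$.

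A *weight* is a nondecreasing $\omega:[0,\infty)\to[1,\infty)$ with $\omega(1)=1$ and $\omega(2x)\le2^{1/4}\omega(x)$. A superscript $\omega$ on a norm inserts the factor $\omega(|n|)$.

By the symmetry $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$ it suffices to take $t\ge0$. The mean $\mu$ of $v$ is conserved. Replacing $(u,v)$ by $(e^{i\alpha\mu t}u,v-\mu)$ gives
$$iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\qquad v_t+v_{xxx}+\mu v_x+vv_x=\gamma(|u|^2)_x,\qquad \textstyle\int v=0.\tag{2}$$
Smooth solutions conserve $\|u\|_{L^2}$. Fix $B\ge\max(|\mu|,\|u_0\|_{L^2})$. For a large parameter $\kappa$ set
$$\delta=\kappa^{-3},\qquad I=[0,\delta],\qquad R=\kappa/\log\kappa .$$
Constants may depend on $\alpha,\beta,\gamma,B,k,s$. They do not depend on $\kappa$ unless written $C_\kappa$. In Sections 2–7, $o(1)$ refers to $\kappa\to\infty$.

The *profiles* of Schrödinger and KdV functions are $\tilde u_m=e^{itm^2}u_m$ and $\tilde v_n=e^{-it(n^3-\mu n)}v_n$.

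**Spaces for $u$.** Define
$$\|z\|_{S_M}=\|z\|_{L^\infty L^2}+\sup_{0<h\le M^{-1/2}}h^{-1/2}\|\tilde z(\cdot+h)-\tilde z\|_{L^2(\mathbb R;L^2)}.$$
Multiplication by the indicator of a time interval is uniformly bounded on $S_M$. Put
$$a_M(u)=\|1_IP_Mu\|_{S_M},\qquad b_M(F)=\sup\Big|\int_I\langle P_MF,z\rangle\,dt\Big|,$$
where the supremum is over $z$ supported in $I$ with $\|z\|_{S_M}\le1$. Set
$$\|u\|_{X^{k,\omega}}=\|M^k\omega(M)a_M(u)\|_{\ell^2_M},\qquad\|F\|_{W^{k,\omega}}=\|M^k\omega(M)b_M(F)\|_{\ell^2_M}.$$

**Spaces for $v$.** Let $\hat v_n(\tau)$ be the time Fourier transform of $\tilde v_n$, and let $\sigma(\tau)=\kappa^3+|\tau|$. For functions of mean zero define
$$\|v\|_{Y^s}=\big\|\langle n\rangle_\kappa^s\big(\|\sigma^{1/2}\hat v_n\|_{L^2}+\|\hat v_n\|_{L^1}\big)\big\|_{\ell^2},$$
$$\|F\|_{Z^s}=\big\|\langle n\rangle_\kappa^s\big(\|\sigma^{-1/2}\hat F_n\|_{L^2}+\|\sigma^{-1}\hat F_n\|_{L^1}\big)\big\|_{\ell^2}.$$
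On $I$ we use the restriction norms. The $Y^s$ norm controls $L^\infty H^s_\kappa$. The standard linear estimate is
$$\|v\|_{Y^{s,\omega}}\lesssim\|v(0)\|_{H^{s,\omega}_\kappa}+\|v_t+v_{xxx}+\mu v_x\|_{Z^{s,\omega}}.\tag{3}$$
For $\kappa=1$ see [5, §7] or [1, Lemma 4.1]. It is a statement about each scalar profile, and rescaling time gives it for all $\kappa$. We also have
$$b_M(F)\le\delta\|P_MF\|_{L^\infty L^2},\qquad\|1_IF\|_{Z^0}\lesssim\delta\|F\|_{L^\infty L^2}.\tag{4}$$

By duality, $\|F\|_{Z^0}\lesssim\sup|\int\langle F,z\rangle dt|$ over *$Z$-test functions* $z$. These satisfy either $\|\sigma^{1/2}\hat z\|_{\ell^2L^2}\le1$, or $|\hat z_n|\le c_n/\sigma$ with $\|c\|_{\ell^2}\le1$.

**Near and far interactions.** Let $n=m-m'\neq0$. In terms of profiles, $v_nu_{m'}\bar u_m$ carries the factor $e^{it\Phi}$, where
$$\Phi=n(J-\mu),\qquad J=n^2+m+m'.$$
Call $(m,m')$ *near* if $|J|\le(2B+1)|n|$, and *far* otherwise. For far pairs $|\Phi|\sim|nJ|$. For near pairs $2m=-n^2+O(|n|)$, and likewise for $m'$. Hence
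$$\langle m\rangle\sim\langle m'\rangle\sim n^2\ \text{ for near pairs, and each }m\text{ lies in }O(1)\text{ near pairs}.\tag{5}$$
In particular $\sum_{\rm near}|f_m||g_{m'}|\lesssim\|f\|_{L^2}\|g\|_{L^2}$.

Split $vw=\mathcal R_vw+\mathcal F_vw$ into near and far parts. For real $v$, the operator $\mathcal R_v$ is symmetric.

## 3. Multilinear estimates

Let $Q_{\le H}$ be a smooth even cutoff in time frequency, equal to $1$ for $|\tau|\le H$ and to $0$ for $|\tau|\ge2H$. Let $Q_{>H}=1-Q_{\le H}$. Call $f:\mathbb R\to\ell^2$ *$H_*$-normalized* if
$$\|f\|_{L^p\ell^2}\lesssim_p\delta^{1/p}\quad(2\le p<\infty),\qquad\|Q_{>H}f\|_{L^2\ell^2}\lesssim H^{-1/2}\quad(H\gtrsim H_*).$$
This property is preserved by conjugation and by $Q_{\le H}$. The profiles of the following functions have it.

* Any $z$ supported in $I$ with $\|z\|_{S_M}\le1$, for $H_*=M^{1/2}$. Indeed, $\|\tilde z(\cdot+h)-\tilde z\|_{L^2L^2}\lesssim|h|^{1/2}+|h|M^{1/4}$ for all $h$.
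* Any $1_Iv$ with $\|v\|_{Y^0}\le1$, for $H_*=1$. Here the same difference is $O(|h|^{1/2})$.
* Any $Z$-test function, for $H_*=1$. Its part with $\sigma\sim H\gtrsim\kappa^3$ is $O(H^{-1/2})$ in $L^2\ell^2$, hence $O(H^{-1/p})$ in $L^p\ell^2$ by Bernstein's inequality.

Let $d\in\{2,3\}$, and let $\Gamma\subset\mathbb Z^{d+1}$ be a finite set on which a fixed relation $\sum\pm n_i=0$ holds. Given a real phase $\Phi$ and a symbol $|\theta|\le1$ on $\Gamma$, put
$$\Lambda=\int\sum_\Gamma\theta\,e^{it\Phi}\prod_{i=0}^df^i_{n_i}(t)\,dt.$$
Let $\mathcal N_i(H)$ be the largest number of points of $\Gamma$ with $n_i$ given and $\Phi$ in a given interval of length $H$. Set $\mathcal N=\min_i\mathcal N_i(\infty)$ and $\mathcal N(H)=\max_i\mathcal N_i(H)$.

**Lemma 1.** *If the $f^i$ are $H_*$-normalized, then*
$$|\Lambda|\lesssim\delta\mathcal N^{1/2}.\tag{6}$$
*If also $|\Phi|\ge L\gtrsim H_*$ on $\Gamma$, then for $H_0\gtrsim H_*$ and small $\epsilon>0$,*
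$$|\Lambda|\lesssim(\delta\mathcal N/L)^{1/2},\tag{7}$$
$$|\Lambda|\lesssim_\epsilon L^{-1/2}\Big((\delta\mathcal N(H_0))^{1/2}+\sum_{H=2^jH_0,\ j\ge1}\mathcal N(H)^{1/2}H^{-1/2+\epsilon}\Big).\tag{8}$$

*Proof.* By Cauchy–Schwarz on the fibres $n_i=\text{const}$, the integrand is at most $\mathcal N^{1/2}\prod\|f^i(t)\|_{\ell^2}$. Hölder's inequality gives (6).

If every factor is replaced by $Q_{\le L/10}f^i$, the integral vanishes. So $\Lambda$ is a sum of $d+1$ terms in which one factor, say $f^0$, is $O(L^{-1/2})$ in $L^2\ell^2$ and the others are normalized. Placing the others in $L^{2d}\ell^2$ gives (7).

For (8) we must bound in $L^2\ell^2_{n_0}$ the fibre sum $\sum\theta e^{it\Phi}\prod_{i\ge1}f^i_{n_i}$. Write
$$\prod f^i=\prod Q_{\le H_0}f^i+\sum_{H>H_0}\Big(\prod Q_{\le H}f^i-\prod Q_{\le H/2}f^i\Big).$$
Suppose that functions $g^i$ have time frequencies $O(H)$. At each time frequency only $O(\mathcal N(H))$ summands of their fibre sum contribute. By Plancherel, that fibre sum has norm $\lesssim\mathcal N(H)^{1/2}\big\|\prod\|g^i(t)\|_{\ell^2}\big\|_{L^2_t}$.

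For the first product the last norm is $O(\delta^{1/2})$. Each difference is a sum of $d$ products containing a factor $(Q_{\le H}-Q_{\le H/2})f^i$. By Bernstein's inequality this factor is $O(H^{-1/2+\epsilon})$ in $L^q\ell^2$, where $1/q=1/2-\epsilon$. Place the other factors in $L^{(d-1)/\epsilon}\ell^2$. ∎

**Lemma 2 (far interactions).** *Let $M_*=\max(M,M')$, and let $v,w,z$ have $M_*^{1/2}$-normalized profiles. Let*
$$K=\Big|\int\sum\theta\,v_{n}w_{m'}\bar z_m\,dt\Big|,$$
*where $|\theta|\le1$ and the sum is over far pairs with $|m|\sim M$, $|m'|\sim M'$, $|n|\sim N$. Then*
$$K\lesssim\frac{\delta^{1/2}\log(2+N/\kappa)}{N+M_*^{1/2}}\Big(\frac{\min(M,M')}{M_*}\Big)^{1/2}.\tag{9}$$
*If $N^2\ge C_1M_*$, with $C_1$ a large constant, then also*
$$K\lesssim N^{-3/2}(\delta^{1/2}+N^{-1/4}).\tag{10}$$

*Proof.* We have $N\lesssim M_*$, and either $M\sim M'$ or $N\sim M_*$. In the first two cases below, $M\sim M'$.

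*Case $M_*\ge C_1N^2$.* Here $|\Phi|\sim NM_*$ and $\mathcal N\lesssim N$. Apply (7).

*Case $M_*\sim N^2$.* Here $N^2\lesssim|\Phi|\lesssim N^3$. For fixed $m$ we have $J=n^2-n+2m$, so at most $O(L/N^2)$ values of $n$ have $|\Phi|\le L$. By (6), the part $|\Phi|\le\kappa^3$ contributes $O(\delta^{1/2}/N)$. By (7), so does each of the $O(\log(2+N/\kappa))$ dyadic ranges of $|\Phi|$ above $\kappa^3$.

*Case $N^2\ge C_1M_*$.* Here $|\Phi|\sim N^3$ and $\mathcal N\lesssim\min(N,M,M')$, so (7) gives (9). For fixed $n$, the phase is affine in $m$ with slope $2n$. For fixed $m$ or $m'$, its derivative in $n$ is comparable to $N^2$. Thus $\mathcal N(H)\lesssim\min(1+H/N,N^2)$, and (8) with $H_0=N$ gives (10). ∎

Since $\langle N\rangle_\kappa\lesssim\kappa N$, (9) implies
$$\langle N\rangle_\kappa^{1/2}K\lesssim\kappa^{-1}M_*^{-1/5}\big(\min(M,M')/M_*\big)^{1/2}.\tag{11}$$

Call $u$ *controlled* (with constant $A$) if $\|u\|_{X^0}\le A$ and $\|u\|_{X^{1/4}}\le A\kappa$. Call $v$ controlled if $\|v\|_{Y^{-1/2}}\le AR$. Estimates involving controlled functions may depend on $A$.

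For the cubic term, $m_0=m_1-m_2+m_3$ and
$$\Phi=m_0^2-m_1^2+m_2^2-m_3^2=2(m_0-m_1)(m_0-m_3).$$
Let $\Lambda_L$ be the form $\Lambda$ on the set $|m_i|\sim M_i$, $L\le|\Phi|<2L$, where $L\geq1$. Put $M_*=\max M_i$ and $D=1+\delta^{1/2}M_*^{1/4}$.

**Lemma 3 (cubic interactions).** *For $M_*^{1/2}$-normalized profiles,*
$$|\Lambda_L|\lesssim M_*^\epsilon\,\delta L^{1/2},\qquad\text{and}\qquad|\Lambda_L|\lesssim M_*^\epsilon DL^{-1/2}\ \text{ if }L\gtrsim M_*^{1/2}.\tag{12}$$
*If two of the four functions are pieces $1_IP_{M_i}u^i$ of controlled functions, then*
$$|\Lambda_L|\lesssim\kappa^{-1/2}M_*^{-1/5}.\tag{13}$$

*Proof.* By the divisor bound, one frequency and the value $\Phi\ne0$ determine the other frequencies up to $O(M_*^\epsilon)$ choices. So $\mathcal N\lesssim M_*^\epsilon L$ and $\mathcal N(H)\lesssim M_*^\epsilon\min(H,M_*^2)$. Now (12) follows from (6) and from (8) with $H_0=M_*^{1/2}$.

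Use the first bound in (12) for $L\le\kappa^3+M_*^{1/2}$ and the second otherwise. This gives $|\Lambda_L|\lesssim M_*^\epsilon\delta^{1/2}D$ for all $L$.

If all the $M_i$ are comparable, the controlled pieces supply a factor $\min(1,\kappa M_*^{-1/4})^2$, and
$$\delta^{1/2}D\min(1,\kappa M_*^{-1/4})^2\le(\delta^{1/2}\kappa+\delta\kappa^2)M_*^{-1/4}.$$
Otherwise $L\gtrsim M_*$, so $|\Lambda_L|\lesssim M_*^\epsilon D\min(\delta^{1/2},M_*^{-1/2})\lesssim\delta^{1/4}M_*^{-1/4+\epsilon}$. Both bounds imply (13). ∎

**Lemma 4 (KdV term).** *For $s\ge-\frac12$ and $v,v'$ of mean zero,*
$$\|\partial_x(vv')\|_{Z^{s,\omega}}\lesssim\kappa^{-1}(\log\kappa)^{1/2}\big(\|v\|_{Y^{s,\omega}}\|v'\|_{Y^{-1/2}}+\|v\|_{Y^{-1/2}}\|v'\|_{Y^{s,\omega}}\big).$$

*Proof.* The norms depend only on absolute values of Fourier transforms. Moving $\langle n\rangle_\kappa^{s+1/2}\omega(|n|)$ to the input of higher frequency, we may assume $s=-\frac12$ and $\omega=1$. Let both inputs have norm one.

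After duality and a reflection, the variables satisfy $n_0+n_1+n_2=0$, $n_i\neq0$, and $\tau_0+\tau_1+\tau_2=\Phi:=-3n_0n_1n_2$. Put $\nu=\min|n_i|$ and $\Xi=\max(1,\kappa/\nu)$. Since $|\Phi|\sim\nu\max|n_i|^2$, we have $\prod\langle n_i\rangle_\kappa\lesssim\Xi\,\sigma(\Phi)$. So it suffices to bound
$$\sum\int\Xi^{1/2}\sigma(\Phi)^{1/2}f_0f_1f_2.$$
Here $f_1=\langle n\rangle_\kappa^{-1/2}|\hat v|$, $f_2=\langle n\rangle_\kappa^{-1/2}|\hat v'|$, and $f_0\geq0$ comes from a $Z$-test function. All three satisfy $\|\sigma^{2/5}f_i\|_{\ell^2L^2}\lesssim\kappa^{-3/10}$.

We claim that for $g=g(n_0,\tau_0)\ge0$,
$$\sum\int\Xi^{1/2}gf_1f_2\lesssim\kappa^{-1}(\log\kappa)^{1/2}\|g\|_{\ell^2L^2},\tag{14}$$
and likewise with the indices permuted. Cauchy–Schwarz in $\tau_1$ produces the square root of
$$\kappa^{-6/5}\int\sigma(\tau_1)^{-4/5}\sigma(\Phi-\tau_0-\tau_1)^{-4/5}d\tau_1\lesssim\kappa^{-3}\big(1+\kappa^{-3}|\Phi-\tau_0|\big)^{-3/5}.\tag{15}$$

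Where $\nu\le\kappa$, bound (15) by $\kappa^{-3}$. Then apply Cauchy–Schwarz in $\tau_0$ and in the frequencies, using $\sum_{0<|n|\le\kappa}\kappa/|n|\lesssim\kappa\log\kappa$.

Where $\nu>\kappa$, we have $\Xi=1$, and $\Phi$ is quadratic in $n_1$ with leading coefficient $3n_0$. So at most $O(2^{j/2}\kappa)$ values of $n_1$ satisfy $|\Phi-\tau_0|\le2^j\kappa^3$, for $j\geq0$. The sum of (15) over $n_1$ is therefore $O(\kappa^{-2})$, and Cauchy–Schwarz completes the proof of (14).

At every point some $i$ has $\sigma(\tau_i)\gtrsim\sigma(\Phi)$. Apply (14) with $g=\sigma^{1/2}f_i$. This covers every case except $i=0$ with $f_0\le c_{n_0}/\sigma$. That case contributes at most a constant times
$$\sum\Xi^{1/2}\sigma(\Phi)^{-1/2}c_{n_0}\|f_1(n_1)\|_{L^1}\|f_2(n_2)\|_{L^1}.$$
For $\nu\le\kappa$, use $\sigma\ge\kappa^3$ and sum as before. For $\nu>\kappa$, use Cauchy–Schwarz and $\sum_{n_1}|n_0n_1n_2|^{-1}\lesssim\kappa^{-2}$. ∎

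## 4. Estimates for the equations

**Lemma 5.** *Let $v$ be real and controlled, and let $w\in X^{k,\omega}$ solve $iw_t+w_{xx}=\alpha\mathcal R_vw+F$ on $I$. For $\kappa\ge\kappa_0(A,k)$,*
$$\|w\|_{X^{k,\omega}}\le C\big(\|w(0)\|_{H^{k,\omega}}+\|F\|_{W^{k,\omega}}\big),$$
*with $C$ independent of $A$. Here $F$ may be any series $\sum F_j$ with $F_j\in L^\infty L^2$ and $\sum_jb_M(F_j)<\infty$ for each $M$.*

*Proof.* Write $a_M=a_M(w)$ and $a_M^*=\sum_{M'\sim M}a_{M'}$.

We first show that the Duhamel integral of $P_MF$, cut off to $I$, has $S_M$ norm $O(b_M(F))$. For the $L^\infty L^2$ part, test against free solutions cut off to $[0,t]$. For the difference quotient, test against the profile
$$1_I(t)\,h^{-1/2}\int_{t-h}^tg,\qquad\|g\|_{L^2L^2}\le1.$$
This profile is bounded by $1$ in $L^\infty L^2$. Before the cutoff, its increment of step $h'$ is $O(h^{-1/2}\min(h,h'))=O(h'^{1/2})$ in $L^2L^2$. So its $S_M$ norm is $O(1)$, as required. In particular the Duhamel series converges in $S_M$, which justifies the energy identity below by passage to the limit.

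By (5), on near pairs with $|m|\sim M$ we have $|v_n|\lesssim R\kappa^{1/2}M^{1/4}$. The symbol of $P_M$ changes by $O(|n|/M)=O(M^{-1/2})$ between $m$ and $m'$. Hence
$$\|P_M\mathcal R_vw\|_{L^2}\lesssim R\kappa^{1/2}M^{1/4}a_M^*,\qquad\|[P_M,\mathcal R_v]w\|_{L^2}\lesssim R\kappa^{1/2}a_M^*.$$
Since $\operatorname{Im}\langle\mathcal R_vP_Mw,P_Mw\rangle=0$, the energy identity gives
$$\|P_Mw\|^2_{L^\infty L^2}\le\|P_Mw(0)\|^2_{L^2}+C_A\delta R\kappa^{1/2}a_M^*a_M+Cb_M(F)a_M.$$

For the difference quotient we use the equation. The endpoints of $I$ contribute $O(\|P_Mw\|_{L^\infty L^2})$, and $F$ contributes $O(b_M(F))$. Because $h\le M^{-1/2}$, the near term contributes at most
$$C_Ah^{1/2}\delta^{1/2}R\kappa^{1/2}M^{1/4}a_M^*\le C_A(R/\kappa)a_M^*.$$
Altogether $a_M\le C(\|P_Mw(0)\|_{L^2}+b_M(F))+o(1)a_M^*$. Take weighted $\ell^2$ norms and absorb the last term. ∎

**Lemma 6.** *The following estimates hold:*
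$$\|\mathcal F_vw\|_{W^k}\lesssim\kappa^{-1}\|v\|_{Y^{-1/2}}\|w\|_{X^k}\qquad(k=0,\tfrac14),\tag{16}$$
$$\|\mathcal F_vw\|_{W^{k,\omega}}\lesssim\kappa^{-1}\|v\|_{Y^{-1/2}}\|w\|_{X^{k,\omega}}+C_\kappa\|v\|_{Y^{k-3/2,\omega}}\|w\|_{X^{1/4}}\qquad(k\ge0),\tag{17}$$
$$\|\mathcal R_vw\|_{W^0}\lesssim\kappa^{-5/2}\|v\|_{Y^{-1/2}}\|w\|_{X^{1/4}},\tag{18}$$
$$\|\partial_x(w\bar u)\|_{Z^{-1/2}}\lesssim\|w\|_{X^0}\big(\kappa^{-1}\|u\|_{X^0}+\delta\|u\|_{X^{1/4}}\big).\tag{19}$$
*If $k\ge\frac14$ and $-\frac12\le s\le\min(4k-1,k+\frac12)$, then*
$$\|\partial_x|u|^2\|_{Z^{s,\omega}}\le C_\kappa\|u\|_{X^{k,\omega}}^2.\tag{20}$$
*If $u,u'$ are controlled and $k\ge0$, then*
$$\||u|^2u\|_{W^{k,\omega}}\lesssim\kappa^{-1/2}\|u\|_{X^{k,\omega}},\qquad\||u|^2u-|u'|^2u'\|_{W^0}\lesssim\kappa^{-1/2}\|u-u'\|_{X^0}.\tag{21}$$

*Proof.* Decompose dyadically and use duality. For given $M_*$, the number of dyadic pieces is bounded by a power of $\log(2M_*)$. So any negative power of $M_*$ makes the sums converge absolutely.

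Estimate (16) follows from (11). So does the part $M\lesssim M'$ of (17), where $M$ is the output frequency. If $M\gg M'$, then $N\sim M$, and (10) gives $K\lesssim M^{-3/2}$. Since $\sum_{M'}a_{M'}(w)\lesssim\|w\|_{X^{1/4}}$, this produces the last term of (17).

Estimate (18) follows from (4) and (5), since $\langle n\rangle_\kappa^{1/2}\lesssim\kappa^{1/2}\langle m'\rangle^{1/4}$ on near pairs.

By (4) and (5), the near part of $P_N\partial_x(w\bar u)$ has $Z^0$ norm
$$\lesssim\delta N\sum_{M,M'\sim N^2}a_M(w)a_{M'}(u).$$
This suffices for (19). It suffices for (20) because $N^{s+1}\lesssim M^{2k}$.

The far part of (19) follows from (11). For the far part of (20), suppose first that $N^2<C_1M_*$. Then $M\sim M'$, and (9) gives $N^{s+1}\omega(N)K\lesssim M^{2k-1/3}\omega(M)$, which is summable against $a_M(u)a_{M'}(u)$. If $N^2\ge C_1M_*$, then (10) gives
$$N^{s+1}\omega(N)K\lesssim(N/M_*)^kM_*^k\omega(M_*).$$
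Sum the lower Schrödinger frequency using $\sum a_M(u)\lesssim\|u\|_{X^k}$, and apply Schur's test in $N\lesssim M_*$.

In (21), the terms with $\Phi=0$ in a product $u^1\overline{u^2}u^3$ have $m$-th coefficient
$$u^1_m\langle u^3,u^2\rangle+u^3_m\langle u^1,u^2\rangle-u^1_m\overline{u^2_m}u^3_m.$$
By (4) they satisfy (21) with the factor $\delta$. For $\Phi\ne0$ use (13). In the first estimate of (21), put the weight on the input of highest frequency and regard the other two inputs as controlled. In the second, the controlled inputs are the two other than $u-u'$. ∎

## 5. Local theory

Let $\mathcal S$ be the class of $(u,v)\in C_t(H^{1/4}\times H^{-1/2})$ with the following property: after the reduction to (2), every compact time interval is a finite union of intervals on which $\|u\|_{X^{1/4}}+\|v\|_{Y^{-1/2}}<\infty$. This class does not depend on $\kappa$. For $\mu=0$ it contains the solution class of [1].

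In $\mathcal S$, products are defined as the sums of their Littlewood–Paley pieces. By Lemmas 4 and 6, the nonlinear terms of (2) then converge as distributions.

We also use the Galerkin system, in which the sharp projection $\Pi$ onto a range $|n|\le n_{\max}$ is applied to the data and to all nonlinear terms. It conserves $\|u\|_{L^2}$, and $\|v\|_{L^2}$ grows at most linearly, so its solutions are global. All the estimates above hold for it uniformly in $n_{\max}$, since $\Pi\mathcal R_v\Pi$ is symmetric.

**Proposition 7.** *Fix $A_0$, $A$ and $(k,s)\in\mathcal A$. The following hold for all sufficiently large $\kappa$.*

*(a) Suppose that $A$ is large in terms of $A_0$ and $B$, and that*
$$\|u_0\|_{H^{1/4}}\le A_0\kappa,\qquad\|v_0\|_{H^{-1/2}_\kappa}\le A_0R.\tag{22}$$
*Then the Galerkin solutions are controlled on $I$ with constant $A$.*

*(b) Two controlled solutions of (2) satisfy*
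$$\|u-u'\|_{X^0}+\|v-v'\|_{Y^{-1/2}}\lesssim\|u_0-u_0'\|_{L^2}+\|v_0-v_0'\|_{H_\kappa^{-1/2}}.$$

*(c) For a smooth controlled solution of (2) or of the Galerkin system, $\|u\|_{X^{k,\omega}}+\|v\|_{Y^{s,\omega}}$ is bounded in terms of $\kappa$, $A$ and $\|(u_0,v_0)\|_{H^{k,\omega}\times H^{s,\omega}}$.*

*Proof.* We use throughout that $\kappa^{-1}(\log\kappa)^{1/2}R=o(1)$.

(a) Suppose the solution is controlled with constant $2A$. Lemma 5, (16) and (21) give
$$\|u\|_{X^j}\le C\|u_0\|_{H^j}+o(1)\|u\|_{X^j}\qquad(j=0,\tfrac14).$$
Estimates (3), (19) and Lemma 4 give
$$\|v\|_{Y^{-1/2}}\le CA_0R+o(1)\|v\|_{Y^{-1/2}}+o(1).$$
Here $C$ is independent of $A$, so the solution is controlled with constant $A$. Now multiply the data by $\vartheta\in[0,1]$. The norms of the Galerkin solution depend continuously on $\vartheta$ and vanish at $\vartheta=0$. This proves (a).

(b) Put $w=u-u'$ and $y=v-v'$. Then
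$$iw_t+w_{xx}=\alpha\mathcal R_vw+\alpha(\mathcal R_yu'+\mathcal F_vw+\mathcal F_yu')+\beta(|u|^2u-|u'|^2u').$$
Lemma 5 with (16), (18) and (21) gives
$$\|w\|_{X^0}\lesssim\|w(0)\|_{L^2}+o(1)\|w\|_{X^0}+\kappa^{-1}\|y\|_{Y^{-1/2}}.$$
Estimates (3), (19) and Lemma 4 give
$$\|y\|_{Y^{-1/2}}\lesssim\|y(0)\|_{H^{-1/2}_\kappa}+o(1)\|y\|_{Y^{-1/2}}+\kappa^{-1}\|w\|_{X^0}.$$
Add the two inequalities and absorb the small terms.

(c) Let $\frac14\le k'\le k$ and $-\frac12\le s'\le\min(4k'-1,k'+\frac12)$. The same argument with (17) and (20) gives
$$\|u\|_{X^{k',\omega}}\le C_\kappa\big(\|u_0\|_{H^{k',\omega}}+\|v\|_{Y^{k'-3/2,\omega}}\big),$$
$$\|v\|_{Y^{s',\omega}}\le C_\kappa\big(\|v_0\|_{H^{s',\omega}}+\|u\|_{X^{k',\omega}}^2\big).$$
Start with $k_0=\min(k,\frac34)$, for which $\|v\|_{Y^{k_0-3/2,\omega}}\lesssim\|v\|_{Y^{-1/2}}$. Apply the two estimates alternately, with
$$s_j=\min(s,\,4k_j-1,\,k_j+\tfrac12),\qquad k_{j+1}=\min(k,\,s_j+\tfrac32).$$
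If $k_j<k$, then $k_j\ge\frac34$ and $k_{j+1}=\min(k,k_j+2)$. So we reach $(k,s)$ in finitely many steps. ∎

**Uniqueness in $\mathcal S$.** For a fixed element of $\mathcal S$, the norms $X^{1/4}$ and $Y^{-1/2}$ on $[0,\kappa^{-3}]$ stay bounded as $\kappa\to\infty$. For $X^{1/4}$ this is the boundedness of sharp time cutoffs. For $Y^{-1/2}$, multiply each profile $f$ by a smooth bump $\psi_\delta=\psi(\cdot/\delta)$. Young's inequality gives
$$\|\sigma^{1/2}\widehat{\psi_\delta f}\|_{L^2}+\|\widehat{\psi_\delta f}\|_{L^1}\lesssim\||\tau|^{1/2}\hat f\|_{L^2}+\|\hat f\|_{L^1}.$$
So two solutions in $\mathcal S$ with the same data are both controlled for large $\kappa$. By (b) they agree for a short time, and by continuity they agree for all time.

## 6. Growth over one time step

In this section $(u,v)\in C^1(I;H^6\times H^6)$ is a controlled solution of (2), and $\kappa$ is large.

### The Schrödinger component

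Let $\varphi(m)=|m|^{1/2}\chi(m/\kappa^4)$. Here $0\le\chi\le1$ is smooth, vanishes on $[-\frac12,\frac12]$, and equals $1$ outside $[-1,1]$. Put $E_1=\sum\varphi(m)|u_m|^2$. Then
$$E_1\le\|u\|_{H^{1/4}}^2\lesssim E_1+B^2\kappa^2.\tag{23}$$

**Lemma 8.** $|E_1(\delta)-E_1(0)|\lesssim\delta\kappa^2=\kappa^{-1}$.

*Proof.* After symmetrization,
$$E_1'=\alpha\operatorname{Im}\sum(\varphi(m)-\varphi(m'))v_nu_{m'}\bar u_m+\frac\beta2\operatorname{Im}\sum\theta_4\,\bar u_{m_0}u_{m_1}\bar u_{m_2}u_{m_3},$$
where $\theta_4=\sum_{i=0}^3(-1)^i\varphi(m_i)$. Only dyadic pieces with $M_*\gtrsim\kappa^4$ occur. In the first sum the symbol is $O(NM_*^{-1/2})$.

*Near pairs.* The symbol is bounded. Also $|n|\gtrsim\kappa^2$, so $|v_n|\lesssim R\langle m\rangle^{1/4}$. The contribution is $\lesssim\delta R\|u\|_{X^{1/4}}\|u\|_{X^0}\lesssim\delta\kappa^2$.

*Far pairs.* We use $\|P_Nv\|_{Y^0}\lesssim\kappa\langle N\rangle_\kappa^{1/2}$ and $a_M(u)\lesssim1$. If $N^2<C_1M_*$, then $\langle N\rangle_\kappa\lesssim M_*^{1/2}$, and (9) bounds the piece by $\kappa^{-1/2}M_*^{-1/4}\log M_*$. Otherwise $N\gtrsim\kappa^2$, and (10) bounds it by $\kappa^{1/2}M_*^{-1/2}$. The sum over all pieces is $O(\kappa^{-3/2+\epsilon})$.

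*The quartic sum.* The symbol $\theta_4$ is a second difference of $\varphi$ with steps $m_0-m_1$ and $m_0-m_3$. Since $|\varphi''|\lesssim\kappa^{-6}$,
$$|\theta_4|\lesssim\min(M_*^{1/2},\kappa^{-6}|\Phi|)\le\kappa^{-3}M_*^{1/4}|\Phi|^{1/2}.$$
The two highest frequencies are comparable to $M_*$, so those two factors supply $\kappa^2M_*^{-1/2}$.

If $M_*>\kappa^{15}$, apply (13), regarding the other two factors as controlled. The piece is $O(\kappa^{3/2}M_*^{-1/5})$, and these pieces sum to $O(\kappa^{-3/2+\epsilon})$.

If $\kappa^4\lesssim M_*\le\kappa^{15}$, apply (12). A piece with $L\le M_*^{1/2}$ is $O(\kappa^{-7}M_*^{1/4+\epsilon})$. A piece with $L>M_*^{1/2}$ is $O(\kappa^{-1}M_*^{-1/4+\epsilon}D)$. Both bounds are $O(\kappa^{-2+15\epsilon})$, and there are $O(\log^5\kappa)$ such pieces. ∎

### The KdV component

Put $q=-v/6$ and $\rho=|u|^2$. Then
$$q_t+\mu q_x+q_{xxx}-6qq_x=-\tfrac\gamma6\rho_x.$$
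For $\lambda\in\{\kappa,2\kappa,4\kappa,\dots\}$ we solve the Riccati equation $r_x+2\lambda r+r^2=q$, written as
$$r=r^0-(\partial_x+2\lambda)^{-1}r^2,\qquad r^0=(\partial_x+2\lambda)^{-1}q.$$
We have $\|(\partial_x+2\lambda)^{-1}(fg)\|_{L^2}\lesssim\lambda^{-1/2}\|f\|_{L^2}\|g\|_{L^2}$ and $\lambda^{-1/2}\|r^0\|_{L^2}\lesssim R/\lambda=o(1)$. So the contraction principle gives a real solution $r=r_\lambda$ with $\|r-r^0\|_{L^2}=o(1)\|r^0\|_{L^2}$. By the implicit function theorem and the equation, $r\in C^1(I;H^7)$.

Define
$$c_\lambda=\lambda^{1/2}\|r_\lambda\|_{L^2},\qquad E_2=\sum_\lambda c_\lambda^2.$$
Since $\sum_\lambda\lambda/(4\lambda^2+n^2)\sim\langle n\rangle_\kappa^{-1}$, we have, with absolute constants,
$$E_2\sim\|v\|^2_{H_\kappa^{-1/2}}.\tag{24}$$

**Lemma 9.** $|E_2(\delta)-E_2(0)|\lesssim\delta R\kappa=\delta R^2\log\kappa$.

*Proof.* Substituting $q=r_x+2\lambda r+r^2$ gives the Miura–Gardner identity
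$$(\partial_x+2\lambda+2r)\big(r_t+\mu r_x+r_{xxx}-6(r^2+2\lambda r)r_x\big)=-\tfrac\gamma6\rho_x.$$
Let $g=g_\lambda$ solve $(-\partial_x+2\lambda+2r)g=r$. Since $\|g\|_{L^\infty}\lesssim\lambda^{-1/2}\|g\|_{H^1_\lambda}$, a Neumann series gives such a $g$, with $\|g\|_{H^1_\lambda}\lesssim\|r\|_{L^2}$. Pairing the identity with $g$ yields
$$\frac d{dt}\int r^2=\frac\gamma3\int g_x\,\rho.\tag{25}$$
We split $g$ into its linear part $g^0=(4\lambda^2-\partial_x^2)^{-1}q$ and the remainder
$$g-g^0=(2\lambda-\partial_x)^{-1}(r-r^0-2rg).$$

*The remainder.* We use two product estimates:
$$\|f_1f_2\|_{H_\lambda^{-1/2}}\lesssim\lambda^{-1/2}\|f_1\|_{L^2}\|f_2\|_{H_\lambda^{1/2}},\qquad\|f_1f_2\|_{H_\lambda^{1/2}}\lesssim\lambda^{-1/2}\|f_1\|_{H^1_\lambda}\|f_2\|_{H_\lambda^{1/2}}.$$
The first follows by duality from $\|f\|_{L^4}\lesssim\lambda^{-1/4}\|f\|_{H^{1/2}_\lambda}$. The second follows by interpolating the bounds for multiplication by $f_1$ on $L^2$ and on $H^1_\lambda$.

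The first estimate gives
$$\|r-r^0\|_{H_\lambda^{1/2}}\lesssim\lambda^{-1}c_\lambda\|r\|_{H_\lambda^{1/2}}.$$
As $\|r^0\|_{H_\lambda^{1/2}}\lesssim R$ and $c_\lambda/\lambda=o(1)$, we obtain $\|r\|_{H_\lambda^{1/2}}\lesssim R$. Applying the second estimate to $rg$, we conclude that
$$\lambda\|\partial_x(g-g^0)\|_{H_\lambda^{1/2}}\lesssim Rc_\lambda.$$
Since $u$ is controlled, $|\rho_n|\lesssim\min(1,\kappa\langle n\rangle^{-1/4})$. Therefore
$$\sum_\lambda\|\rho\|^2_{H_\lambda^{-1/2}}\lesssim\sum_n\min(1,\kappa^2\langle n\rangle^{-1/2})\frac{\log(2+|n|)}{\langle n\rangle}\lesssim\log^2\kappa.$$
By Cauchy–Schwarz in $\lambda$ and (24), the remainders contribute $O(\delta R^2\log\kappa)$ to the increment of $E_2$.

*The linear part.* Multiply (25) by $\lambda$, integrate over $I$ and sum in $\lambda$. The linear parts contribute $\int_I\sum_n\theta(n)v_n\rho_{-n}\,dt$, where
$$|\theta(n)|\lesssim|n|\sum_\lambda\frac\lambda{4\lambda^2+n^2}\lesssim1.$$

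The pieces $N\le\kappa$ contribute $O(\delta R\kappa)$, because $|\rho_n|\lesssim1$ and $\sum_{|n|\lesssim\kappa}|v_n|\lesssim\kappa R$.

The near pairs with $N>\kappa$ have $|v_n|\lesssim R\langle m\rangle^{1/4}$. By (5) they also contribute $O(\delta R\kappa)$.

For the far pairs with $N>\kappa$, use (9) and Schur's test in $M,M'$. They contribute at most a constant times
$$\|u\|_{X^0}^2\sum_{N>\kappa}RN^{1/2}\,\frac{\delta^{1/2}\log(2+N/\kappa)}N\lesssim R\kappa^{-2}=\delta R\kappa.\qquad∎$$

## 7. Proof of Theorem 1

**Regular local solutions.** Fix $\ell\ge10$, and take data in $H^\ell\times H^\ell$ satisfying (22), with $\kappa$ large in terms of $A_0$ and $\ell$. By Proposition 7(a) and (c), the Galerkin solutions are controlled and bounded in $L^\infty(I;H^\ell\times H^\ell)$. By Arzelà–Ascoli and the equation, a subsequence converges in $C^1(I;H^{\ell-4}\times H^{\ell-4})$. The limit is a controlled solution of (2), bounded in $H^\ell\times H^\ell$ at all times in $I$. It is unique by Section 5.

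**The global bound.** Suppose that at some time, taken to be $0$,
$$\|u\|_{H^{1/4}}\le\kappa,\qquad\|v\|_{H_\kappa^{-1/2}}\le\kappa/\log\kappa.\tag{26}$$
Put $\mathcal E=E_1/\kappa^2+E_2/R^2$, so that $\mathcal E(0)\lesssim1$. By (23), (24) and conservation of mass, there is $A_0=A_0(B)\ge1$ such that, along a controlled solution, $\mathcal E\le\mathcal E(0)+1$ implies (22).

Whenever (22) holds, the solution continues for a time $\delta$ as a controlled solution. By Lemmas 8 and 9, $\mathcal E$ changes by $O(\delta\log\kappa)$ during that step. So we can iterate for a total time at least $c/\log\kappa$, with (22) valid at the end of every step.

The $H^{-1/2}_\kappa$ norm decreases in $\kappa$. Hence at the final time (26) holds with $\kappa$ replaced by $2A_0\kappa$.

Start with $\kappa^{(0)}=\Theta(0)^C$, for $C$ large, and put $\kappa^{(j)}=(2A_0)^j\kappa^{(0)}$. After $j$ rounds the elapsed time is at least
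$$\sum_{i<j}\frac c{\log\kappa^{(0)}+i\log(2A_0)}\gtrsim\log\frac{\log\kappa^{(j)}}{\log\kappa^{(0)}},$$
which tends to infinity. Up to that time $\Theta\lesssim(\kappa^{(j)})^{3/2}$. So the solution is global, and taking $\ell=10$ gives (b). Since $\ell$ is arbitrary, smooth data have global smooth solutions.

**Estimates on $[0,T]$.** Consider smooth data in a bounded subset of $H^{1/4}\times H^{-1/2}$. By (b), one large $\kappa$ makes (22) hold at all times in $[0,T]$. Iterating Proposition 7(b) gives Theorem 1(c) for smooth data, uniformly in $|\mu|\le B$. Iterating Proposition 7(c) shows that data bounded in $H^{k,\omega}\times H^{s,\omega}$ have solutions bounded in that space on $[0,T]$.

**Continuous extension.** Let a sequence of smooth data converge in $H^k\times H^s$. Its frequency tails are uniformly small, so it is bounded in $H^{k,\omega}\times H^{s,\omega}$ for some weight with $\omega(x)\to\infty$. The solutions therefore have uniformly small frequency tails in $C([0,T];H^k\times H^s)$. It remains to show that they are Cauchy in $C([0,T];L^2\times H^{-1/2})$.

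If the means agree, this follows from the Lipschitz estimate. In general, that estimate is uniform in $\mu$. So, up to an arbitrarily small error, we may replace all but finitely many of the data for (2) by one fixed smooth datum. For a fixed smooth datum, the solution of (2) depends continuously on $\mu$, by the uniform $H^\ell$ bounds, compactness and uniqueness. This proves the Cauchy property.

The solution map thus extends continuously, and all the bounds pass to the limit.

Finally, approximate given data by smooth data with the same mean. By Proposition 7(b), on each time step the solutions converge in $X^0\times Y^{-1/2}$. The limit is controlled by Fatou's lemma, so it lies in $\mathcal S$. By Lemmas 4 and 6 the nonlinear terms converge, so the limit solves (2). Uniqueness was proved in Section 5. ∎

## 8. Proof of Theorem 2

Now $\mu=0$, $N$ is a large integer, and $o(1)$ refers to $N\to\infty$. Put
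$$m_1=-N(N-1)/2,\qquad m_2=m_1-N.$$
Then $m_1+m_2=-N^2$ and $N^3+m_1^2-m_2^2=0$. Choose parameters depending on $N$ such that
$$0<\varepsilon\le1,\quad0<V\le N^{1/2},\quad\Omega\to\infty,\quad\theta_1:=\frac V\Omega\le1,\quad\theta_2:=\frac{N\varepsilon^2}{V\Omega}\le1.$$
With $\tau=\Omega t$, define $A_j(\tau)=\tilde u_{m_j}(t)/\varepsilon$ and $b(\tau)=\tilde v_N(t)/V$.

Take $u_0$ with frequencies $m_1,m_2$ only and $\|u_0\|_{L^2}=\varepsilon$. Take $v_0$ with frequencies $\pm N$ only and $|b(0)|\le1$.

**Lemma 10.** *On any fixed interval $[0,\tau_0]$, the functions $A_1,A_2,b$ are bounded and satisfy, up to $o(1)$, the integral form of*
$$A_1'=-i\alpha\theta_1bA_2,\qquad A_2'=-i\alpha\theta_1\bar bA_1,\qquad b'=i\gamma\theta_2A_1\bar A_2.\tag{27}$$

*Proof.* By uniqueness and the translation and phase symmetries, $u$ has frequencies in $m_1+N\mathbb Z$ and $v$ has frequencies in $N\mathbb Z\setminus\{0\}$. Besides the mass, smooth solutions conserve M. Tsutsumi's quantities (see [1, Lemma 5.1])
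$$Q=\alpha\int v^2-2\gamma\sum m|u_m|^2,\qquad E=\int\Big(\gamma|u_x|^2+\frac\alpha2v_x^2\Big)+P,$$
where $P=\int(\alpha\gamma v|u|^2-\frac\alpha6v^3+\frac{\beta\gamma}2|u|^4)$. Hence they conserve
$$E-\frac{N^2}2Q+\gamma m_1m_2\|u\|_{L^2}^2=\gamma\sum(m-m_1)(m-m_2)|u_m|^2+\frac\alpha2\sum(n^2-N^2)|v_n|^2+P.$$

Since $\alpha\gamma>0$, all terms in the two sums have the same sign. Write the absolute value of their total as $N^2y^2$, so that $y(0)=0$. By Cauchy–Schwarz, the Fourier coefficients other than $u_{m_1},u_{m_2},v_{\pm N}$ have $\ell^1$ norm $O(y)$.

Suppose that $y\le1$ and $|b|\le2+|\gamma|\tau_0$ up to some time. The modes $\pm N$ alone contribute nothing to $\int v^3$. So conservation gives
$$N^2y^2\lesssim(1+V)\varepsilon^2+V^2y+y^3,\qquad\text{hence}\qquad y\lesssim\frac{\varepsilon(1+V)^{1/2}}N+\frac{V^2}{N^2}.$$
The error in the equation for $b'$ is
$$O\Big(\frac{N(Vy+y^2+\varepsilon y)}{V\Omega}\Big)=o(1),$$
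by the conditions on the parameters. Since $|A_j|\le1$, both assumed bounds improve. They therefore hold on all of $[0,\tau_0]$.

In the equations for $A_j'$, the cubic term and the modes of $v$ other than $\pm N$ contribute $O(1/\Omega)$. The only remaining errors come from $\bar v_Nu_{m_1+N}$ and $v_Nu_{m_2-N}$. Each has the form $\theta_1e^{-2iN^2\tau/\Omega}G(\tau)$. Both $G$ and $G'$ are bounded, because $b$ and $b'$ are bounded, $|\tilde u_m|\le\varepsilon$, and $|\partial_t\tilde u_m|\lesssim(1+V)\varepsilon$. Integration by parts bounds the integrals of these errors by $O(V/N^2)$. ∎

**Proof of (i).** Take
$$\varepsilon=N^{-2k}/\log N,\qquad\Omega=\max(N^{1/2}\varepsilon,\log N),\qquad V=N\varepsilon^2/\Omega,$$
with $A_1(0)=A_2(0)=2^{-1/2}$ and $b(0)=0$. The data tend to $0$ in $H^k\times H^s$. Since $\theta_2=1$, Lemma 10 gives $|b(\tau_0)|\gtrsim1$ for a small fixed $\tau_0$. Hence
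$$\|v(\tau_0/\Omega)\|_{H^s}\gtrsim N^sV=\min\Big(\frac{N^{s+1/2-2k}}{\log N},\frac{N^{s+1-4k}}{\log^3N}\Big)\to\infty.$$

**Proof of (ii) and (iii).** Take $\varepsilon=aN^{-2k}$ with $a>0$ small and fixed. We compare with the exact solution
$$u=\varepsilon e^{im_2x-i(m_2^2+\beta\varepsilon^2)t},\qquad v=0,$$
for which $A_1\equiv0$.

Suppose first that $k<\frac14$. Take $V=\Omega=N^{1/2}\varepsilon$, so that $\theta_1=\theta_2=1$. System (27) has the solutions
$$(A_1,A_2,b)=(\sin\phi,\ \cos\phi,\ i\phi'/\alpha),\qquad\phi''=\alpha\gamma\sin\phi\cos\phi.$$
If $\phi(0)=\eta\in(0,\frac\pi2)$ and $\phi'(0)=0$, then $\phi$ reaches $\pi/2$ at a finite time $\tau_\eta$. By Lemma 10 and Gronwall's inequality, the solution of (1) with these data has $|A_1(\tau_\eta)|\to1$.

The two data differ by $O(\eta a)$ in $H^k$ and by $O(\eta\varepsilon)$ in $L^2$, and both have $v_0=0$. At time $\tau_\eta/\Omega\to0$, the solutions differ by $\gtrsim a$ in $H^k$ and by $\gtrsim\varepsilon$ in $L^2$. Since $\eta$ is arbitrary, this proves (iii), and (ii) for $k<\frac14$.

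Suppose finally that $k\ge\frac14$ and $s<0$. Take $V=\Omega=\log N$ and $(A_1,A_2,b)(0)=(0,1,1)$. Then $\theta_1=1$ and $\theta_2\to0$, so $A_1(\tau)\to-i\sin\alpha\tau$. The two data differ by $O(N^s\log N)\to0$ in $H^k\times H^s$. At time $\pi/(2|\alpha|\log N)$, the Schrödinger components differ by $\gtrsim a$ in $H^k$. ∎
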